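\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Span}{span}

\title[Nuclear embeddings of amalgamated free products]{On Nuclear Embeddings and Relative Biexactness of Amalgamated Free Products}
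\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Toyosawa and Yang that $M$-nuclearity of the embeddings into basic constructions passes to amalgamated free products. Toeplitz--Pimsner algebras are replaced by one application of the contraction principle. The proof controls the ranges of the approximating maps, and relative biexactness follows from this directly. In particular, an amalgamated free product of finitely many weakly exact von Neumann algebras over an injective subalgebra is biexact relative to its free components, with no assumption of traciality or $\sigma$-finiteness.
\end{abstract}

\maketitle

\section{Introduction}

Biexact groups entered the theory of von Neumann algebras through Ozawa's work on solidity and on Kurosh-type theorems \cite{Oza04,Oza06a}. For groups that split as amalgams, the appropriate notion is a relative one: if $\Gamma_1,\Gamma_2$ are exact and $\Lambda$ is amenable, then $\Gamma_1*_\Lambda\Gamma_2$ is biexact relative to $\{\Gamma_1,\Gamma_2\}$ \cite[Proposition 15.3.12]{BO08}.

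In \cite{DP23}, Ding and Peterson formulated these properties for an arbitrary von Neumann algebra $M$. They ask that the inclusion of $M$ into a small-at-infinity boundary, in the sense of \cite{DKEP23}, be \emph{$M$-nuclear}. This means that it is approximated by completely positive contractions through matrix algebras, in a topology lying between the norm and the ultraweak topologies. They also proved that free products of weakly exact algebras over the scalars are biexact relative to their free components.

Toyosawa and Yang \cite{TY25} treated free products $M=M_1\overline{*}_B\cdots\overline{*}_BM_n$ over a common unital von Neumann subalgebra $B$, taken with respect to faithful normal conditional expectations. Write $M_r\subset M$ for the C$^*$-algebra generated by the $M_i$. Their relative biexactness results rest on the following theorem, of which this paper gives a new proof. The terminology is recalled in Sections \ref{sec:afp} and \ref{sec:top}.

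\begin{thm}[{\cite[Theorems 1.1 and 4.1]{TY25}}]\label{thm:TY}
If $M_i\subset\langle M_i,e_B\rangle$ is $M_i$-nuclear for $i=1,\dots,n$, then
\[
M_r\subset\langle M_1,e_B\rangle*_B\cdots*_B\langle M_n,e_B\rangle
\]
is $(M_r\subset M)$-nuclear.
\end{thm}

The proof in \cite{TY25} builds on \cite{DS01}, \cite[Section 4.8]{BO08} and \cite{Toy25}. It factors the inclusion through a Toeplitz--Pimsner algebra, identified by the gauge-invariant uniqueness theorem. It then invokes a result of \cite{Toy25} producing a weakly nuclear representation of that algebra in a normal bidual, and checks that the factorization survives the passage to the bidual. Further computations with words are needed to place the target algebra inside the boundary.

We work instead with the projections $p_1,\dots,p_n\in\B(L^2M)$ that sort words by their first letter, the empty word being assigned to $p_1$, and prove a more precise statement.

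\begin{thm}\label{thm:intro}
For each $i$, let $Y_i\subset\B(L^2M)$ be a C$^*$-algebra containing $M_i$ and $p_i$ such that $M_i\subset Y_i$ is $M_i$-nuclear. Then the inclusion $M_r\subset\overline{\Span}\,\bigcup_iM_rY_iM_r$ is $(M_r\subset M)$-nuclear.
\end{thm}

Theorem \ref{thm:TY} is obtained by taking every $Y_i$ to be the free product of the basic constructions. As in \cite[Theorem 4.1]{TY25}, the $M_i$ may be replaced by ultraweakly dense C$^*$-subalgebras; see Theorem \ref{thm:main} and Corollary \ref{cor:TY}.

The proof has one construction. Given a representation $\HH$ of $\B(L^2M)$, we find an isometry that almost commutes with every $M_i$, from $\HH$ into the sum of the representations of $M_r$ induced from the $M_i$. It is the fixed point of an explicit strict contraction. Compression by this isometry approximates the inclusion by maps that factor through matrices over the $M_i$, and there the hypothesis applies. Apart from the contraction principle, we need only Stinespring's theorem, the bicommutant theorem and the Hahn--Banach theorem.

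The idea behind the construction is the familiar one of averaging along geodesics in a tree, which gives amenability of boundary actions; see \cite[Section 5.2]{BO08} and \cite{Oza06b}. Our fixed point equation expresses that a geodesic consists of a first step followed by another geodesic. Explicit completely positive approximations for amalgamated free products go back to Dykema \cite{Dyk04}. The closest operator algebraic precedent is Hasegawa's work on Bass--Serre trees of C$^*$-algebras \cite{Has19}. The projections $p_i$, their relations \eqref{eq:pingpong} and the induced modules all appear there, although his approximation results are obtained through Cuntz--Pimsner algebras. What we add is the fixed point construction, together with the control it gives on the ranges of the approximating maps.

This control also shortens the passage to biexactness. Each spanning element of the target in Theorem \ref{thm:intro} has only one factor outside $M$. As the boundary is an $M$-bimodule, it suffices to check that it contains each $Y_i$ separately.

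\begin{corollary}\label{cor:we}
If $M_1,\dots,M_n$ are weakly exact and $B$ is injective, then $M$ is biexact relative to $\{M_1,\dots,M_n\}$.
\end{corollary}

In \cite[Section 4.2]{TY25} this is proved under an additional hypothesis, Condition (A), which is verified there for trace preserving expectations and for finite-dimensional $B$. The tracial case is \cite[Corollary 1.2]{TY25}, and it is the one used later in \cite{KEY26}. To our knowledge the general case is new. Another choice of $Y_i$ recovers \cite[Theorem 1.3]{TY25}.

\begin{corollary}\label{cor:inj}
If $M_1,\dots,M_n$ are injective, then $M$ is biexact relative to $B$.
\end{corollary}

For the two corollaries we quote the same general facts about weak exactness and the boundary as \cite{TY25} does. They are listed in Section \ref{sec:facts} and play no role in Theorems \ref{thm:TY} and \ref{thm:intro}. The decomposition and upgrading results of \cite[Section 5]{TY25} are not treated here.

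\section{Amalgamated free products and the Fock space}\label{sec:afp}

Throughout, $M_1,\dots,M_n$ are von Neumann algebras with a common unital von Neumann subalgebra $B$ and faithful normal conditional expectations $M_i\to B$, all denoted by $E$. No countability assumption is made.

\subsection{The construction}
We fix notation for the standard construction; see \cite[Section 2]{Ued99}, or \cite[Section 2]{TY25} for algebras that are not $\sigma$-finite. Put $M_i^o=M_i\cap\ker E$, $L^2M_i^o=L^2M_i\ominus L^2B$, and
\[
\FF=L^2B\oplus\bigoplus_{k\geqslant1}\ \bigoplus_{i_1\neq\cdots\neq i_k}L^2M_{i_1}^o\otimes_B\cdots\otimes_BL^2M_{i_k}^o .
\]
Then $\FF\simeq L^2M_i\otimes_B\FF(i)$, where $\FF(i)$ is the sum of $L^2B$ and the summands with $i_1\neq i$. The basic construction $N_i=\langle M_i,e_B\rangle$ is the commutant of the right action of $B$ on $L^2M_i$. It therefore acts on the first tensor factor, which gives a representation $\lambda_i\colon N_i\to\B(\FF)$. For C$^*$-algebras $B\subset N_{i,0}\subset N_i$ one sets
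\[
N_{1,0}*_B\cdots*_BN_{n,0}=C^*\big(\lambda_1(N_{1,0}),\dots,\lambda_n(N_{n,0})\big).
\]
We identify $M_i$ with $\lambda_i(M_i)$, and put $M_r=M_1*_B\cdots*_BM_n$ and $M=M_r''$. Then $\FF=L^2M$, and $M'$ is generated by the algebras $JM_jJ$, which act in the same way at the right end of the tensors.

Let $e_{M_j}$ be the projection onto $L^2M_j=L^2B\oplus L^2M_j^o\subset\FF$. Compression by $e_{M_j}$ defines the conditional expectation $E_{M_j}\colon M\to M_j$. A \emph{reduced word of type $(i_1,\dots,i_k)$} is a product $w=a_1\cdots a_k$ with $a_m\in M_{i_m}^o$ and $i_1\neq\cdots\neq i_k$; we allow the empty word $1$. If the type of $w$ does not end in $j$, then $wL^2M_j$ lies in the sum of the two summands of $\FF$ indexed by $(i_1,\dots,i_k)$ and $(i_1,\dots,i_k,j)$. Hence
\begin{equation}\label{eq:orth}
E_{M_j}(w^*w')=0\quad\text{if $w,w'$ are reduced words of different types, neither ending in $j$.}
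\end{equation}
Taking $w=1$ and using $M_j$-bimodularity, we see that $E_{M_j}$ annihilates every nonempty reduced word whose type is not $(j)$.

\subsection{First letter projections}
We also write $e_B$ for the projection of $\FF$ onto $L^2B$. It should be distinguished from $\lambda_i(e_B)$, which is the projection onto $\FF(i)$. Define
\[
p_1=1-\lambda_1(e_B)+e_B,\qquad p_i=1-\lambda_i(e_B)\quad(i\geqslant2),\qquad q_i=1-p_i\quad(i\geqslant 1).
\]
Since $q_i\leqslant\lambda_i(e_B)$ and $e_Bae_B=E(a)e_B$ in $N_i$, these projections satisfy
\begin{equation}\label{eq:pingpong}
\sum_{i=1}^np_i=1,\qquad p_i\in B',\qquad q_iaq_i=E(a)q_i\quad(a\in M_i).
\end{equation}

\section{Bimodule topologies, weak exactness and biexactness}\label{sec:top}

In this section $M$ may be any von Neumann algebra, and $A\subset M$ is a unital ultraweakly dense C$^*$-subalgebra.

\subsection{Nuclearity in the bimodule topology}
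Represent $M$ faithfully and normally on a Hilbert space, and let $X$ be an operator system on that space which is an $A$-bimodule. The \emph{$(A\subset M)$-topology} on $X$ (\cite{Mag00}, \cite[Section 3]{DP23}) is given by the seminorms
\[
s^\rho_\omega(T)=\inf\big\{\rho(a^*a)^{1/2}\,\|y\|\,\omega(b^*b)^{1/2}:T=a^*yb,\ a,b\in A,\ y\in X\big\},\qquad\rho,\omega\in M_*^+.
\]
It is weaker than the norm topology. Left and right multiplication by elements of $A$ are continuous, since $s^\rho_\omega(c^*Td)\leqslant s^{\rho(c^*\cdot\,c)}_{\omega(d^*\cdot\,d)}(T)$ for $c,d\in A$.

Call a map $A\to X$ \emph{factorable} if it is a composition of completely positive maps $A\to\M_k\to X$ for some $k$. The factorable maps form a convex cone. The inclusion $A\subset X$ is \emph{$(A\subset M)$-nuclear} if it is a pointwise limit, in the $(A\subset M)$-topology, of factorable maps whose two factors are contractive. When $A=M$ one says \emph{$M$-nuclear}. An $A$-bimodular contraction does not increase the seminorms. Thus nuclearity of $A\subset X$ implies that of $A\subset X'$ whenever there is a unital completely positive $A$-bimodule map $X\to X'$, for instance an inclusion.

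The contractivity requirement can be dropped. We include the argument, which is the cut-off of \cite[Lemmas 3.4 and 3.5]{DP23}.

\begin{lemma}\label{lem:normalize}
If the inclusion $A\subset X$ is a pointwise limit of factorable maps in the $(A\subset M)$-topology, then it is $(A\subset M)$-nuclear.
\end{lemma}

\begin{proof}
Finitely many of the seminorms are always dominated by a multiple of a single $s=s^\omega_\omega$, with $\omega$ a normal state. Fix $\omega$, a finite set $F\ni1$ of contractions in $A$, and $\varepsilon>0$. Choose a factorable $\theta$ with $s(\theta(x)-x)$ so small for $x\in F$ that, after rescaling the three factors,
\[
\theta(x)-x=a_x^*y_xb_x,\qquad\|y_x\|\leqslant\varepsilon,\qquad\omega(h)\leqslant\varepsilon^2,\quad\text{where }h=\sum_{x\in F}(a_x^*a_x+b_x^*b_x)\in A.
\]
Put $z=(1+h)^{-1/2}$. Then $a_xz$ and $b_xz$ are contractions, so $\|z\theta(x)z-zxz\|\leqslant\varepsilon$ for $x\in F$. Taking $x=1$ shows that the factorable map $\theta'=(1+\varepsilon)^{-1}z\theta(\cdot)z$ is contractive, and therefore $\|\theta'(x)-zxz\|\leqslant2\varepsilon$ for $x\in F$. Since $zxz-x=(z-1)xz+x(z-1)$ and $(1-z)^2\leqslant h$, we also have $s(zxz-x)\leqslant2\varepsilon$. Thus $s(\theta'(x)-x)\leqslant4\varepsilon$ on $F$.

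Finally, write $\theta'=\psi\circ\phi$. Cutting the matrix algebra down to the support of $\phi(1)$ and conjugating by $\phi(1)^{\pm1/2}$, we may assume that $\phi$ is unital. Then $\|\psi\|=\|\theta'(1)\|\leqslant1$.
\end{proof}

\subsection{Weak exactness and relative biexactness}\label{sec:facts}
Let $\PP$ be a family of von Neumann subalgebras of $M$ with expectation. Its boundary piece $\X_\PP$ is the norm closed span of the operators
\[
xy\,e_PTe_Q\,x'y'\qquad(x,x'\in M,\ y,y'\in M',\ P,Q\in\PP,\ T\in\B(L^2M)).
\]
Taking closures with respect to the $M$- and $M'$-topologies produces the space $\bK^{\infty,1}_\PP(M)$ of \cite{DKEP23,DP23}. It is a norm closed self-adjoint $M$-bimodule containing $\X_\PP$. The \emph{small-at-infinity boundary}
\[
\bS_\PP(M)=\{T\in\B(L^2M):[T,y]\in\bK^{\infty,1}_\PP(M)\text{ for all }y\in M'\}
\]
is consequently a norm closed operator system and an $M$-bimodule, and it contains $M$ and $\X_\PP$. One says that $M$ is \emph{biexact relative to $\PP$} if $M\subset\bS_\PP(M)$ is $M$-nuclear \cite[Definition 6.1]{DP23}.

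In Sections \ref{sec:we} and \ref{sec:inj} we use the following general facts.
\begin{enumerate}
\item[(F1)] A von Neumann algebra $M\subset\B(\HH)$ is weakly exact if and only if this inclusion is $M$-nuclear \cite[Theorem 5.1]{DP23}.
\item[(F2)] Let $X\subset\B(L^2M)$ be an operator system and an $M$-bimodule. If $A\subset X$ is $(A\subset M)$-nuclear, then $M\subset X$ is $M$-nuclear \cite[Corollary 4.9]{DP23}.
\item[(F3)] If $[T,y]\in\bK^{\infty,1}_\PP(M)$ for all $y$ in a self-adjoint set generating the von Neumann algebra $M'$, then $T\in\bS_\PP(M)$ \cite[Lemma 6.1]{DKEP23}.
\end{enumerate}

\section{Nuclearity and relative biexactness of amalgamated free products}

We return to the setting of Section \ref{sec:afp}. Let $A_i\subset M_i$ be unital ultraweakly dense C$^*$-subalgebras containing a common C$^*$-subalgebra $D$ with $E(A_i)=D$. Put $A_i^o=A_i\cap\ker E$ and
\[
A=A_1*_D\cdots*_DA_n=C^*(A_1,\dots,A_n)\subset M.
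\]
The algebra $A$ is the closed span of $D$ and the reduced words with letters in the $A_i^o$, so $E_{M_i}(A)=A_i$. We prove the following result, whose case $A_i=M_i$ is Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
For each $i$, let $Y_i\subset\B(\FF)$ be a C$^*$-algebra containing $A_i$ and $p_i$ such that $A_i\subset Y_i$ is $(A_i\subset M_i)$-nuclear. Let $X$ be the norm closed span of $\bigcup_iAY_iA$. Then $A\subset X$ is $(A\subset M)$-nuclear.
\end{thm}

\subsection{A fixed point isometry and the nuclear embedding}
Let the C$^*$-algebra $\B(\FF)$ act on the space $\HH$ of its universal representation. The relations \eqref{eq:pingpong} hold on $\HH$ as well. For each $j$, take a Stinespring dilation $U_j\colon\HH\to\KK_j$ of $E_{M_j}\colon A\to A_j\subset\B(\HH)$. Then $A$ acts on $\KK=\bigoplus_j\KK_j$, and the isometries $U_j\colon\HH\to\KK$ satisfy
\begin{equation}\label{eq:U}
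U_i^*xU_j=\delta_{ij}E_{M_j}(x)\qquad(x\in A).
\end{equation}
Expanding $(aU_j-U_ja)^*(aU_j-U_ja)$ shows that $U_j$ is \emph{$A_j$-linear}, that is, $aU_j=U_ja$ for $a\in A_j$.

Let $\LL_i\subset\KK$ be the closed span of the vectors
\[
a_1\cdots a_{k-1}U_{i_k}\xi\qquad(k\geqslant1,\ \ i=i_1\neq\cdots\neq i_k,\ \ a_m\in A_{i_m}^o,\ \ \xi\in\HH).
\]
By \eqref{eq:U} and \eqref{eq:orth}, vectors belonging to different sequences $(i_1,\dots,i_k)$ are orthogonal. Hence $\LL_1,\dots,\LL_n$ are mutually orthogonal $D$-invariant subspaces, and
\begin{equation}\label{eq:L}
U_i\HH\subset\LL_i,\qquad A_i^o\LL_j\subset\LL_i\ominus U_i\HH\quad(j\neq i).
\end{equation}
Finally, let $\EE\subset\B(\HH,\KK)$ be the strong closure of
\[
\EE_0=\Span\{aU_ib,\ aU_iq_ib:a,b\in A,\ 1\leqslant i\leqslant n\}.
\]
Both $\EE_0$ and $\EE$ are $A$-bimodules.

\begin{lemma}\label{lem:fixed}
For every $0<t<1$ there is an isometry $V\in\EE$ such that $\|aV-Va\|\leqslant4t\|a\|$ for all $a\in A_1\cup\cdots\cup A_n$.
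\end{lemma}

\begin{proof}
Put $r=\sqrt{1-t^2}$. Let $\VV$ be the set of $D$-linear isometries $V\colon\HH\to\KK$ such that
\[
Vp_i\HH\subset\LL_i\quad\text{and}\quad Vp_i\in\EE\qquad(i=1,\dots,n).
\]
It is a norm closed subset of $\EE$, and it contains $\sum_iU_ip_i$. We will modify $V\in\VV$ to an $A_i$-linear isometry $S_i(V)$ for each $i$, and then solve the equation $V=\sum_iS_i(V)p_i$.

\smallskip\noindent\emph{Step 1: extending from $q_i\HH$.}
Let $z_i$ be the projection onto $\overline{\Span}\,A_iq_i\HH$. It commutes with $A_i$ and dominates $q_i$, and \eqref{eq:pingpong} gives $z_ip_i\HH=\overline{\Span}\,A_i^oq_i\HH$.

Suppose that $R\in\B(\HH,\KK)$ is $D$-linear and maps $q_i\HH$ into $\bigoplus_{j\neq i}\LL_j$. Take $a_1,\dots,a_m\in A_i$ and $\xi=(\xi_1,\dots,\xi_m)\in(q_i\HH)^m$, and put $G=[E(a_k^*a_l)]_{k,l}^{1/2}\in\M_m(D)$. By \eqref{eq:pingpong} and \eqref{eq:L} respectively,
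\[
\Big\|\sum_ka_k\xi_k\Big\|=\|G\xi\|,\qquad
\Big\|\sum_ka_kR\xi_k\Big\|=\|GR^{\oplus m}\xi\|=\|R^{\oplus m}G\xi\|.
\]
Therefore the rules
\[
W_i(R)\,a\eta=aR\eta\quad(a\in A_i,\ \eta\in q_i\HH),\qquad W_i(R)(1-z_i)=0
\]
define an $A_i$-linear operator $W_i(R)$ of norm at most $\|R\|$. It depends linearly on $R$, and it is isometric on $z_i\HH$ if $R$ is an isometry. By the definition and \eqref{eq:L},
\begin{equation}\label{eq:W}
W_i(R)q_i=Rq_i,\qquad W_i(R)p_i\HH\subset\LL_i\ominus U_i\HH.
\end{equation}
In particular, the range of $W_i(R)$ is orthogonal to $U_i\HH$.

\smallskip\noindent\emph{Step 2: a self-map of $\VV$.}
For $V\in\VV$, set
\[
S_i(V)=U_i(1-z_i)+tU_iz_i+rW_i(V),\qquad\Theta(V)=\sum_iS_i(V)p_i.
\]
The three terms of $S_i(V)$ are $A_i$-linear and have orthogonal ranges. As $t^2+r^2=1$, it follows that $S_i(V)$ is an $A_i$-linear isometry. By \eqref{eq:W}, it maps $p_i\HH$ into $\LL_i$ and satisfies
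\begin{equation}\label{eq:S}
S_i(V)q_i=tU_iq_i+rVq_i.
\end{equation}
Thus $\Theta(V)$ is a $D$-linear isometry mapping each $p_i\HH$ into $\LL_i$.

To conclude that $\Theta(V)\in\VV$, we must show that $S_i(V)p_i\in\EE$. Since $Vq_i=\sum_{j\neq i}Vp_j\in\EE$, \eqref{eq:S} gives $S_i(V)q_i\in\EE$. So the $A_i$-linear operator $Z=S_i(V)-U_i$ satisfies
\[
Z\,aq_ib=a(Zq_i)b\in\EE\qquad(a,b\in A_i).
\]
By \eqref{eq:pingpong}, $\Span A_iq_iA_i$ is a $*$-algebra, and by the bicommutant theorem its strong closure contains $z_i$. Hence $Z=Zz_i\in\EE$. It follows that $S_i(V)p_i=Z+U_i-S_i(V)q_i\in\EE$.

\smallskip\noindent\emph{Step 3: the fixed point.}
For $V,V'\in\VV$ we have $\Theta(V)-\Theta(V')=r\sum_iW_i(V-V')p_i$. The summands are supported on the orthogonal subspaces $p_i\HH$ and take values in the orthogonal subspaces $\LL_i$. Therefore
\[
\|\Theta(V)-\Theta(V')\|\leqslant r\|V-V'\|,
\]
and $\Theta$ has a fixed point $V\in\VV$. For each $i$, the operators $V$ and $S_i(V)$ agree on $p_i\HH$, so by \eqref{eq:S},
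\[
\|V-S_i(V)\|=\|(1-r)Vq_i-tU_iq_i\|\leqslant1-r+t\leqslant2t.
\]
Since $S_i(V)$ is $A_i$-linear, the lemma follows.
\end{proof}

Call a map $\Phi\colon A\to\B(\FF)$ \emph{elementary} if, for some $i$ and $m$, it has the form
\begin{equation}\label{eq:elem}
\Phi(x)=\sum_{k,l=1}^mc_k^*\,E_{M_i}(a_k^*xa_l)\,c_l,\qquad a_k\in A,\quad c_k\in A\cup q_iA.
\end{equation}

\begin{prop}\label{prop:elem}
The inclusion $A\subset\B(\FF)$ is a point-norm limit of finite sums of elementary maps.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the convex cone of finite sums of elementary maps, and let $V_t$ be the isometry of Lemma \ref{lem:fixed}. The elements $x\in A$ with $\|xV_t-V_tx\|\to0$ as $t\to0$ form a closed subalgebra containing every $A_i$. Hence $\|V_t^*xV_t-x\|\to0$ for all $x\in A$.

By \eqref{eq:U}, the map $x\mapsto R^*xR$ belongs to $\mathcal C$ for every $R\in\EE_0$. If $R\to V_t$ strongly, then $\langle R\eta,xR\xi\rangle\to\langle V_t\eta,xV_t\xi\rangle$ for all $x\in A$ and $\xi,\eta\in\HH$. So the inclusion lies in the pointwise closure of $\mathcal C$ for the weak operator topology of $\B(\HH)$. Since $\HH$ is universal, this topology restricts to the weak topology of the Banach space $\B(\FF)$. By the Hahn--Banach theorem, applied in finite direct sums of copies of $\B(\FF)$, the point-weak and point-norm closures of the convex set $\mathcal C$ coincide.
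\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Elementary maps take values in $X$. By Proposition \ref{prop:elem} and Lemma \ref{lem:normalize}, it suffices to show that each map $\Phi$ as in \eqref{eq:elem} is a pointwise limit of factorable maps $A\to X$ in the $(A\subset M)$-topology.

Let $A_i\xrightarrow{\phi_\alpha}\M_{d(\alpha)}\xrightarrow{\psi_\alpha}Y_i$ witness the nuclearity of $A_i\subset Y_i$, and put
\[
\Phi_\alpha(x)=\sum_{k,l}c_k^*\,\psi_\alpha\phi_\alpha\big(E_{M_i}(a_k^*xa_l)\big)\,c_l.
\]
This map takes values in $X$ because $q_i\in Y_i$. It factors through $\M_m(\M_{d(\alpha)})$ by the completely positive maps
\[
x\mapsto\big[\phi_\alpha(E_{M_i}(a_k^*xa_l))\big]_{k,l}\qquad\text{and}\qquad[y_{kl}]\mapsto\sum_{k,l}c_k^*\psi_\alpha(y_{kl})c_l.
\]

To see that $\Phi_\alpha(x)\to\Phi(x)$, we check that $T\mapsto c_k^*Tc_l$ is continuous from $Y_i$ with the $(A_i\subset M_i)$-topology to $X$ with the $(A\subset M)$-topology. The inclusion $Y_i\subset X$ is continuous, since normal functionals on $M$ restrict to normal functionals on $M_i$. Multiplication by elements of $A$ is continuous on $X$. Only multiplication by $q_i$ on $Y_i$ remains.

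Let $T=a^*yb$ with $a,b\in A_i$ and $y\in Y_i$. For $\delta>0$, put $d=(E(b^*b)+\delta)^{1/2}\in D$. By \eqref{eq:pingpong}, $bq_id^{-1}\in Y_i$ is a contraction, and
\[
Tq_i=a^*\,(ybq_id^{-1})\,d.
\]
Letting $\delta\to0$ and taking the infimum over the factorizations of $T$, we obtain $s^\rho_\omega(Tq_i)\leqslant s^\rho_{\omega\circ E}(T)$ for all $\rho,\omega\in(M_i)_*^+$. Taking adjoints gives $s^\rho_\omega(q_iT)\leqslant s^{\rho\circ E}_\omega(T)$, which completes the proof.
\end{proof}

We can now deduce \cite[Theorem 4.1]{TY25} in full. Theorem \ref{thm:TY} is the case $A_i=M_i$, $N_{i,0}=N_i$.

\begin{corollary}\label{cor:TY}
Let $C^*(A_i,B,e_B)\subset N_{i,0}\subset N_i$ be C$^*$-algebras such that $A_i\subset N_{i,0}$ is $(A_i\subset M_i)$-nuclear for each $i$. Then $A\subset N_{1,0}*_B\cdots*_BN_{n,0}$ is $(A\subset M)$-nuclear.
\end{corollary}

\begin{proof}
The C$^*$-algebra $Y=N_{1,0}*_B\cdots*_BN_{n,0}$ contains $A$ and $p_2,\dots,p_n$, hence also $p_1$. Composing with $\lambda_i\colon N_{i,0}\to Y$ shows that $A_i\subset Y$ is $(A_i\subset M_i)$-nuclear. Apply Theorem \ref{thm:main} with $Y_i=Y$ for all $i$, so that $X=Y$.
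\end{proof}

\subsection{Relative biexactness: weakly exact components}\label{sec:we}
From now on $A_i=M_i$, so that $A=M_r$. Since $\bS_\PP(M)$ is a norm closed $M$-bimodule, Theorem \ref{thm:main} and (F2) give the following criterion.

\begin{corollary}\label{cor:criterion}
Let $\PP$ be a family of von Neumann subalgebras of $M$ with expectation. Suppose that for each $i$ there is a C$^*$-algebra $Y_i\subset\bS_\PP(M)$ containing $M_i$ and $p_i$ such that $M_i\subset Y_i$ is $M_i$-nuclear. Then $M$ is biexact relative to $\PP$.
\end{corollary}

To apply it we need the usual commutation relation between the left and right actions, which also appears in \cite{Oza06a,DP23,TY25}: for $T\in N_i$ and $y\in JM_jJ$,
\begin{equation}\label{eq:comm}
[\lambda_i(T),y]=\delta_{ij}\,[e_{M_i}\lambda_i(T)e_{M_i},\,y].
\end{equation}
Indeed, let $\GG_{ij}$ be the sum of the summands of $\FF$ with $k\geqslant1$, $i_1\neq i$ and $i_k\neq j$. Then
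\[
\FF\simeq
\begin{cases}
L^2M_i\otimes_B(L^2B\oplus\GG_{ij})\otimes_BL^2M_j,&i\neq j,\\
L^2M_i\oplus(L^2M_i\otimes_B\GG_{ii}\otimes_BL^2M_i),&i=j.
\end{cases}
\]
On each triple tensor product, $\lambda_i(T)$ acts on the first factor and $y$ on the last, so they commute there. For $i=j$ the remaining summand $L^2M_i$ reduces both operators, and \eqref{eq:comm} follows.

\begin{proof}[Proof of Corollary \ref{cor:we}]
Let $\PP=\{M_1,\dots,M_n\}$ and
\[
Y_i=\lambda_i(N_i)+e_{M_i}\B(\FF)e_{M_i}.
\]
This is a C$^*$-algebra, being the sum of a C$^*$-subalgebra and a closed ideal of $\{e_{M_i}\}'$. It contains $M_i$, $\lambda_i(e_B)$ and $e_B$, and hence $p_i$. The second summand lies in $\X_\PP\subset\bS_\PP(M)$. The commutators in \eqref{eq:comm} lie in $\X_\PP$, so the first summand lies in $\bS_\PP(M)$ by (F3).

By (F1), the inclusion $M_i\subset\B(L^2M_i)$ is $M_i$-nuclear. The algebra $N_i$ is the commutant of an injective algebra, so it is injective and is the range of a conditional expectation from $\B(L^2M_i)$. Composing with this expectation and then with $\lambda_i$ shows that $M_i\subset Y_i$ is $M_i$-nuclear. Now Corollary \ref{cor:criterion} applies.
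\end{proof}

\begin{remark}
Toyosawa's theorem that amalgamated free products preserve weak exactness \cite{Toy25} has not been used. For finitely many components it follows, with arbitrary $B$, from Theorem \ref{thm:intro} with $Y_i=\B(\FF)$, together with (F1) and (F2).
\end{remark}

\subsection{Relative biexactness: injective components}\label{sec:inj}

\begin{proof}[Proof of Corollary \ref{cor:inj}]
Let $\PP=\{B\}$ and $Y_i=C^*(M_i,p_i)$. By \eqref{eq:pingpong}, $Y_i$ is the closed span of $M_i$ and $M_iq_iM_i$. For $y\in JM_jJ$, \eqref{eq:comm} gives $[\lambda_i(e_B),y]=\delta_{ij}[e_B,y]\in\X_\PP$. So $\lambda_i(e_B)\in\bS_\PP(M)$ by (F3). As $e_B\in\X_\PP$, we get $q_i\in\bS_\PP(M)$, and therefore $Y_i\subset\bS_\PP(M)$.

Injective von Neumann algebras are semidiscrete \cite[Section 9.3]{BO08}, that is, $\mathrm{id}_{M_i}$ is a point-ultraweak limit of contractive factorable maps. By convexity it is also a point-ultrastrong limit of such maps. Since $s^\rho_\omega(x)\leqslant\rho(1)^{1/2}\omega(x^*x)^{1/2}$ for $x\in M_i$, the inclusion $M_i\subset Y_i$ is $M_i$-nuclear. Corollary \ref{cor:criterion} completes the proof.
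\end{proof}

\end{document}
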